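\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf,margin=.5in]{caption}
\usepackage{hyperref}

\tikzset{vtx/.style={circle, fill, inner sep=1.4pt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{{\mathbb E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\RP}{{\mathbb R\mathbb P}^2}
\DeclareMathOperator{\ex}{ex}
\newcommand{\exh}{\ex_{\hom}}

\title{Growing Surfaces from a Single Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sankar's theorem that a 3-uniform hypergraph with $n$ vertices and no triangulation of the real projective plane has $O(n^{5/2})$ edges. The same argument applies to every surface, orientable or not. It folds the surface onto one edge of the hypergraph and then unfolds it by repeating a single subdivision move.
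\end{abstract}

\section{Introduction}

A Tur\'an problem asks how dense a hypergraph can be while avoiding a prescribed structure. In the topological version, the structure is prescribed only up to homeomorphism. The edges of a 3-uniform hypergraph, together with their subsets, form a simplicial complex, and the hypergraph is a \emph{triangulation} of a space $X$ if this complex is homeomorphic to $X$. We write $\exh(n,X)$ for the largest number of edges in an $n$-vertex 3-uniform hypergraph none of whose subgraphs is a triangulation of $X$. A \emph{surface} is a closed connected 2-manifold.

The order of $\exh(n,X)$ is $n^{5/2}$ for every surface. The upper bound is due to S\'os, Erd\H os, and Brown \cite{SEB} for the sphere and to Kupavskii, Polyanskii, Tomon, and Zakharov \cite{KPTZ} for the torus. The latter authors also showed that the bound passes to connected sums. Sankar \cite{Sa22} settled the remaining cases by treating the real projective plane $\RP$, and asked for one argument covering all surfaces \cite[Question 5.1]{Sa22}. She later gave shorter proofs for the torus and $\RP$ \cite{Sa24}, which are the simplest we know of. They combine lemmas from \cite{KPTZ,Sa22} with a weighted count of the two-edge paths of a graph that are unlikely to extend to a cycle through a random vertex set.

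We prove the following explicit form of the upper bound.

\begin{theorem}\label{mainthm}
Let $X$ be a surface of Euler characteristic $\chi$. Every 3-uniform hypergraph with $n\geq1$ vertices and at least $5\cdot64^{9-3\chi}\,n^{5/2}$ edges contains a triangulation of $X$. In particular, $\exh(n,\RP)=O(n^{5/2})$.
\end{theorem}

\noindent The only outside result in the proof is the classification of surfaces, and the case of $\RP$ does not need it. Adding the lower bound $\exh(n,X)=\Omega(n^{5/2})$, proved for every surface in \cite[Theorem 1.3]{KPTZ} by a method of Linial, recovers the full statement of \cite{Sa22}.

\begin{theorem}
For every surface $X$, we have $\exh(n,X)=\Theta(n^{5/2})$.
\end{theorem}

The proofs in \cite{KPTZ,Sa22,Sa24} search the hypergraph for a configuration suited to the surface, and then attach disks to it while keeping them disjoint. Our proof has no such search. If multiple edges are allowed, then every surface can be triangulated with three vertices, so the starting configuration is any one edge of the hypergraph. We then remove the multiple edges one at a time, by subdivision. Each step enlarges the hypergraph in which we work and takes its new vertices from outside the smaller one, so different steps cannot collide. Subdivision does not change the surface, so there is no homeomorphism type to identify at the end.

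Several ingredients come from earlier work. The disk used in our move is the one in \cite[Lemma 3.3]{Sa22}, which is assembled from pieces of the double pyramids of \cite{SEB}. Routing paths through random vertex sets, and joining two adjacent triangles by way of a third, are ideas of \cite{KPTZ}. Our Lemmas \ref{lem:forest} and \ref{lem:splittable} are lighter versions of their Lemmas 3.1 and 3.3, and we prove both from scratch. Three-vertex triangulations are the two-dimensional case of Pezzana's contracted triangulations (see \cite{FGG}). The induction is in the spirit of Mader's proof \cite{Ma67} that dense graphs contain subdivided cliques. Feng and Shangguan \cite{FS} also build homeomorphic copies one disk at a time, for complexes that collapse to a graph; no closed surface does so. The new point here is to start from a degenerate copy of the whole surface and repair it by induction.

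Section \ref{s:top} describes the starting point and the move. Section \ref{s:prob} shows that every dense hypergraph has a large subgraph on which the move is always available. Section \ref{s:main} iterates this to prove Theorem \ref{mainthm}, and Section \ref{s:end} discusses the reach of the method.

\paragraph*{Notation.} Hypergraphs are 3-uniform. From now on we call their edges \emph{triples}, and $e(\HH)$ is the number of triples of $\HH$. For a pair $yz$, let $N(yz)=\{x:xyz\in E(\HH)\}$. For distinct vertices $x$ and $h$, let $\HH_{x,h}$ be the graph on $V(\HH)\setminus\{x,h\}$ whose edges are the pairs $yz$ with $x,h\in N(yz)$. A path in a graph goes \emph{through} a set $U$ if it has at least one internal vertex and all its internal vertices lie in $U$.

\section{Finding a Surface in a Hypergraph}\label{s:top}

\subsection{Folding a Surface onto a Triangle}

A \emph{pseudo-triangulation} of a surface $X$ is a finite cell decomposition of $X$ in which every face is a triangle, meaning an embedded closed disk bounded by three distinct edges and three distinct vertices. Each edge then lies in exactly two triangles. An edge or triangle is \emph{repeated} if another one has the same vertex set. A pseudo-triangulation in which nothing is repeated is a simplicial complex.

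\begin{proposition}\label{prop:three}
A surface of Euler characteristic $\chi$ has a pseudo-triangulation with $3$ vertices and $9-3\chi$ edges.
\end{proposition}

\begin{proof}
For the sphere, glue two triangles along their boundaries. View $\RP$ as a square with antipodal boundary points identified, and the torus as a hexagon with opposite sides identified by translation. In both polygons the corners alternate between two points $a,b$ of the surface, and we join the center $c$ to every corner (Figure \ref{fig:three}).

Given three-vertex pseudo-triangulations of two surfaces, delete the interior of one triangle from each and glue the two resulting boundaries, vertex to vertex. This gives a three-vertex pseudo-triangulation of the connected sum. By the classification of surfaces, we obtain every surface in this way. Finally, if there are $m$ edges then there are $2m/3$ triangles, so $\chi=3-m/3$.
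\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}
\begin{scope}
  \foreach \i/\l in {0/a,1/b,2/a,3/b} {
    \draw (0,0) -- (45+90*\i:1.5);
    \draw[thick] (45+90*\i:1.5) -- (135+90*\i:1.5);
    \node[vtx] at (45+90*\i:1.5) {};
    \node at (45+90*\i:1.8) {$\l$};
  }
  \foreach \i/\l in {0/1,1/2,2/1,3/2}
    \node at (90+90*\i:1.3) {\scriptsize $\l$};
  \node[vtx] at (0,0) {};
  \node at (0,0.33) {$c$};
\end{scope}
\begin{scope}[xshift=5cm]
  \foreach \i/\l in {0/a,1/b,2/a,3/b,4/a,5/b} {
    \draw (0,0) -- (60*\i:1.35);
    \draw[thick] (60*\i:1.35) -- (60+60*\i:1.35);
    \node[vtx] at (60*\i:1.35) {};
    \node at (60*\i:1.65) {$\l$};
  }
  \foreach \i/\l in {0/1,1/2,2/3,3/1,4/2,5/3}
    \node at (30+60*\i:1.38) {\scriptsize $\l$};
  \node[vtx] at (0,0) {};
  \node at (0,0.45) {$c$};
\end{scope}
\end{tikzpicture}
\caption{Three-vertex pseudo-triangulations of $\RP$ and the torus. Sides with the same number are glued, $a$ to $a$ and $b$ to $b$.}
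\label{fig:three}
\end{figure}

We say that a pseudo-triangulation $T$ \emph{lies in} a hypergraph $\HH$ if the vertices of $T$ are distinct vertices of $\HH$ and the vertex set of every triangle of $T$ is a triple of $\HH$. Many triangles may use the same triple. In particular, the pseudo-triangulation from Proposition \ref{prop:three} can be placed in any hypergraph that has a triple.

\subsection{Splitting an Edge}

The next definition records what we need in order to subdivide an edge without leaving the hypergraph.

\begin{definition}\label{def:split}
A subgraph $\FF\subseteq\HH$ is \emph{splittable in $\HH$} if there are pairwise disjoint sets $S,U_1,U_2\subseteq V(\HH)$, none of which meets a triple of $\FF$, with the following property. Every pair $yz$ contained in a triple of $\FF$ has a \emph{hub} $h\in S$ such that, for all $xyz\in E(\FF)$ and $i\in\{1,2\}$, the graph $\HH_{x,h}$ contains a path from $y$ to $z$ through $U_i$.
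\end{definition}

\begin{lemma}\label{lem:move}
Let $\FF$ be splittable in $\HH$, let $T$ be a pseudo-triangulation lying in $\FF$, and let $e$ be an edge of $T$. Then $T$ has a subdivision $T'$ lying in $\HH$ such that
\begin{enumerate}[label=(\roman*)]
\item the edge $e$ and its two triangles are replaced, and all other cells are kept;
\item every new edge or triangle has a vertex outside $V(T)$ and is not repeated.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y,z$ be the ends of $e$, and let $t_1,t_2$ be the triangles containing $e$. Write $x_i$ for the third vertex of $t_i$; we allow $x_1=x_2$. Let $h$ be a hub of $yz$, and for $i=1,2$ let $P_i$ be a path in $\HH_{x_i,h}$ from $y$ to $z$ through $U_i$. The vertex $h$ and the internal vertices of $P_1$ and $P_2$ are all distinct and lie outside $V(T)$, because the sets $S$, $U_1$, $U_2$, $V(T)$ are pairwise disjoint.

Place $h$ at the midpoint of $e$. Draw $P_i$ from $y$ to $z$ across the interior of $t_i$, and join each of its internal vertices to $x_i$ and to $h$, as in Figure \ref{fig:move}. This divides $t_i$ into the triangles $x_iww'$ and $hww'$ for $ww'\in E(P_i)$. Their vertex sets are triples of $\HH$ by the definition of $\HH_{x_i,h}$. So the resulting subdivision $T'$ lies in $\HH$ and satisfies (i).

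The new edges and triangles are $hy$, $hz$, and those inside $t_1$ or $t_2$. Those inside $t_i$ have pairwise different vertex sets, each of which meets $U_i$ and avoids $U_{3-i}$. The edges $hy$ and $hz$ meet $S$ and avoid $U_1\cup U_2$. The cells kept from $T$ avoid all three sets. This proves (ii).
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}
\foreach \s in {0,6.6} {
\begin{scope}[xshift=\s cm]
  \draw[thick] (0,1.4) -- (-2.2,0) -- (0,-1.4) -- (2.2,0) -- cycle;
  \draw (0,1.4) -- (0,-1.4);
  \node[vtx,label=above:$y$] at (0,1.4) {};
  \node[vtx,label=below:$z$] at (0,-1.4) {};
  \node[vtx,label=above:$x_1$] at (-2.2,0) {};
  \node[vtx,label=above:$x_2$] at (2.2,0) {};
\end{scope}
}
\node at (0.2,0) {$e$};
\node at (-1,0) {$t_1$};
\node at (1,0) {$t_2$};
\draw[->,thick] (2.85,0) -- (3.75,0);
\begin{scope}[xshift=6.6cm]
  \draw[blue,very thick] (0,1.4) -- (-0.75,0.55) -- (-1,0) -- (-0.75,-0.55) -- (0,-1.4);
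  \draw[red,very thick] (0,1.4) -- (0.9,0.35) -- (0.9,-0.35) -- (0,-1.4);
  \foreach \u/\v in {-0.75/0.55,-1/0,-0.75/-0.55} {
    \draw (-2.2,0) -- (\u,\v) -- (0,0);
    \node[vtx] at (\u,\v) {};
  }
  \foreach \u/\v in {0.9/0.35,0.9/-0.35} {
    \draw (2.2,0) -- (\u,\v) -- (0,0);
    \node[vtx] at (\u,\v) {};
  }
  \node[vtx] at (0,0) {};
  \node at (0.2,0.35) {$h$};
\end{scope}
\end{tikzpicture}
\caption{Splitting the edge $e$. The path $P_1$ (blue) passes to the left of the hub $h$, and $P_2$ (red) to the right.}
\label{fig:move}
\end{figure}

\section{Probabilistic Preliminaries}\label{s:prob}

This section finds large splittable subgraphs. We first show that few edges of a graph fail to have a detour through a random set.

\begin{lemma}\label{lem:forest}
Let $G$ be a graph with at most $n$ vertices, and let $U$ contain each vertex independently with probability $p>0$. Let $B$ be the set of edges $yz$ for which $G$ has no path from $y$ to $z$ through $U$. Then $\E|B|\leq n/p$.
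\end{lemma}

\begin{proof}
Let $B'$ be the set of edges of $B$ with both ends in $U$. Whether $yz\in B$ depends only on $U\setminus\{y,z\}$, so $\E|B'|=p^2\,\E|B|$. The set $B'$ contains no cycle, since the ends of any edge of such a cycle would be joined through $U$ by the rest of the cycle. Hence $|B'|\leq|U|$, and $p^2\,\E|B|\leq\E|U|\leq pn$.
\end{proof}

\begin{lemma}\label{lem:splittable}
Every hypergraph $\HH$ on $n\geq1$ vertices has a subgraph $\FF$ that is splittable in $\HH$ and satisfies $e(\FF)\geq e(\HH)/64-4n^{5/2}$.
\end{lemma}

\begin{proof}
Set $q=1/(4\sqrt n)$. Independently place each vertex in one of the sets $W$, $U_1$, $U_2$, $S$ with probabilities $\frac14$, $\frac14$, $\frac14$, $q$ respectively, and in none of them otherwise. Call a triple of $\HH$ \emph{bad} if it can be written as $xyz$ so that
\begin{enumerate}[label=(\alph*)]
\item $N(yz)\cap S=\emptyset$, or
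\item for some $h\in(N(yz)\cap S)\setminus\{x\}$ and some $i\in\{1,2\}$, the graph $\HH_{x,h}$ has no path from $y$ to $z$ through $U_i$.
\end{enumerate}
Let $\FF$ consist of the triples inside $W$ that are not bad. Then $\FF$ is splittable in $\HH$. Indeed, if $yz$ lies in a triple of $\FF$, then $N(yz)\cap S$ is nonempty because (a) fails, and any of its elements is a hub because (b) fails.

It remains to count bad triples. A pair $yz$ with $|N(yz)|=d$ accounts, in expectation, for $d(1-q)^d\leq\sum_{j\geq0}(1-q)^j=1/q$ triples of type (a). Summing over pairs gives at most $\binom n2/q\leq2n^{5/2}$.

For type (b), fix $x$, $h$, and $i$. The event $h\in S$ has probability $q$ and is independent of $U_i\cap V(\HH_{x,h})$. By Lemma \ref{lem:forest} with $G=\HH_{x,h}$ and $p=\frac14$, this choice of $x,h,i$ accounts for at most $q\cdot4n=\sqrt n$ triples in expectation. There are at most $2n^2$ choices, giving at most $2n^{5/2}$ in total.

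Each triple lies inside $W$ with probability $1/64$. Therefore $\E[e(\FF)]\geq e(\HH)/64-4n^{5/2}$, and some outcome attains this bound.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}\label{s:main}

Set $m=9-3\chi$, and let $\HH$ have $n$ vertices and at least $5\cdot64^mn^{5/2}$ triples. Applying Lemma \ref{lem:splittable} repeatedly, we obtain hypergraphs
\[
\HH=\HH^{(0)}\supseteq\HH^{(1)}\supseteq\cdots\supseteq\HH^{(m)}
\]
on the same vertex set, each splittable in the one before it, with
\[
e(\HH^{(m)})\geq\frac{e(\HH)}{64^m}-4n^{5/2}\left(1+\frac1{64}+\frac1{64^2}+\cdots\right)>0.
\]
Fix a triple $abc$ of $\HH^{(m)}$. Call an edge or triangle of a pseudo-triangulation \emph{old} if all its vertices belong to $\{a,b,c\}$.

For $j=m,m-1,\ldots,0$, we construct a pseudo-triangulation $T_j$ of $X$ that lies in $\HH^{(j)}$, includes the vertices $a,b,c$, has exactly $j$ old edges, and has no repeated edges or triangles other than old ones.

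Proposition \ref{prop:three} provides $T_m$, with vertex set $\{a,b,c\}$. Given $T_j$ with $j\geq1$, apply Lemma \ref{lem:move} to one of its old edges, and let $T_{j-1}$ be the resulting subdivision, which lies in $\HH^{(j-1)}$. By (i), exactly one old edge is removed. By (ii), no new edge or triangle is old or shares its vertex set with another cell. So $T_{j-1}$ has the required properties.

Now $T_0$ has no old edges, and hence no old triangles, so nothing in it is repeated. It is therefore a simplicial complex homeomorphic to $X$, and its triangles form a subgraph of $\HH$. \qed

\section{Concluding Remarks}\label{s:end}

Keevash, Long, Narayanan, and Scott \cite{KLNS} conjectured that $\exh(n,X)=O(n^{5/2})$ for every pure 2-dimensional complex $X$. The best general exponent we know of is $8/3$ \cite{Sa24}.

Our argument gives the conjectured bound for some complexes other than surfaces. Suppose that $X$ is glued from finitely many triangles, all on the same three vertices, and that each edge lies in at most $r$ of them. Use $r$ sets $U_1,\ldots,U_r$ in Definition \ref{def:split}. The proof of Lemma \ref{lem:move} then subdivides all triangles at an edge, using one set for each, and it does not change the number of triangles at any edge that is kept. In Lemma \ref{lem:splittable}, replace the probability $\frac14$ by $p=1/(r+2)$ and take $q=p/\sqrt n$. The same count gives $e(\FF)\geq p^3e(\HH)-(r+\frac1{2p})n^{5/2}$, and the iteration in Section \ref{s:main} yields $\exh(n,X)=O(n^{5/2})$.

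The method stops short of the conjecture because our move separates edges but never vertices. A general complex has many singular points, which must be distinct vertices from the start.

\begin{question}
Is there an analogue of Lemmas \ref{lem:move} and \ref{lem:splittable} that separates two vertices placed at the same vertex of the hypergraph?
\end{question}

\end{document}
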